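\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rj}{\mathrm{j}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pf}{\noindent{\bf Proof.}\hspace{.5em}}
\newcommand{\epf}{\hfill$\square$\medskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
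\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{fact}{Fact}

\begin{document}

\title{Gradient Flows for Pure-State Transfer on Unitary Subgroups:\\
Global Convergence and Multiplicity-Free Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gradient flows on a closed subgroup $\bK$ of the unitary group are known to
converge to critical points of the transfer $|x^\dagger Uy|^2$ between two pure
states. We ask for which irreducible groups they converge to a \emph{global}
maximum, for all pairs of states and almost all initial values.

We show that (a) this is only possible if the Hilbert space is a
multiplicity-free space, so that $\bK$ belongs to Kac's list, and (b) it does
happen for every group on that list, with the possible exception of the family
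$SU(m)\otimes Sp(2)$, $m\geq4$, which we leave undecided. Part (b) includes the
groups $SU(3)\otimes Sp(n)$. They are neither polar nor taut and thus lie beyond
the known generalisations of the singular-value decomposition. Their treatment
rests on a determinant identity for the Hessian. The same statements hold for
the discretised flow with any constant step size in $(0,1)$.

Applications concern local unitary operations, indistinguishable particles, and
a qutrit paired with a system under symplectic control.
\end{abstract}
\maketitle

\section{Introduction}

Steering one quantum state as close as possible to another is a basic task of
quantum control. When symmetry or locality limits the available Hamiltonians,
the accessible propagators form a proper subgroup $\bK$ of the unitary group,
and the best possible transfer is the maximum of a smooth function on $\bK$.
Geometric measures of entanglement and best rank-1 approximations of tensors are
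maxima of this kind. They are usually computed by gradient ascent, so one needs
to know whether the ascent can stop short of the optimum.

For the full group and Hermitian data the answer goes back to Brockett
\cite{Bro91}, see also \cite{HM94}: almost every trajectory reaches a global
maximum. Schulte-Herbr\"uggen, Glaser, Dirr and Helmke \cite{SGDH} carried
these flows over to closed subgroups, in particular to tensor products of
unitary groups. They proved that each trajectory converges to a critical point
and that a discretisation converges to the set of critical points. Their main
application is the transfer between pure states. They solved it for two parties
by the singular-value decomposition ({\sc svd}), while for general subgroups
the nature of the limit remained open.

The strongest global results we know of come from submanifold geometry. Bott and
Samelson \cite{BS58} showed that the orbits of isotropy representations of
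symmetric spaces are \emph{taut}: generic linear functions on them have the
least number of critical points allowed by the Morse inequalities. This covers
both Brockett's case and the {\sc svd}. Gorodski and Thorbergsson \cite{GT03}
classified all taut irreducible representations and found three further
families. Tautness, however, constrains critical points of every index, whereas
gradient ascent only needs control of the local maxima. The corresponding
geometric notion is the \emph{two-piece property}. It is weaker than tautness
even for submanifolds of spheres, as examples by Curtin show; see the survey
\cite{Cec26}. Hence the classification in \cite{GT03} gives a sufficient
condition for global convergence, but not a necessary one. Recent work of Luan
and Tam \cite{LT26} draws convexity theorems from the two-piece property and
obtains its examples from tautness.

Here we give the criterion for pure-state transfer under irreducible groups.
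Apart from one undecided family, global convergence holds exactly for the
multiplicity-free spaces classified by Kac \cite{Kac80}. These spaces have
appeared in quantum information in the study of local unitary equivalence
\cite{HKS13}. The necessity of the condition is new, and so is its sufficiency
for the infinite family $SU(3)\otimes Sp(n)$, which is not taut.

\subsection*{Outline}

Section~\ref{sec:overview} fixes the setting and states the main theorem.
Section~\ref{sec:theory} contains the proof: (1) we pass to linear functions on
orbits, (2) we relate their local maxima to the limits of the flow, (3) we
construct traps for all groups outside Kac's list, and (4) we exclude traps for
$SU(3)\otimes Sp(n)$. Section~\ref{sec:appl} gives applications. An enumeration
of highest weights is deferred to the Appendix.

\section{Overview}\label{sec:overview}

\subsection*{Flows and Their Discretisation}

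Throughout, $\bK\subset U(N)$, $N\geq2$, is a closed connected subgroup that
acts irreducibly on $\C^N$. Its Lie algebra $\fk$ carries the Hilbert--Schmidt
scalar product, and $P_\fk$ is the orthogonal projection onto $\fk$. For unit
vectors $x,y$ put $C:=xx^\dagger$, $A:=yy^\dagger$ and
\begin{equation}
f(U):=\tr(CUAU^\dagger)=|x^\dagger Uy|^2,\qquad
\Omega(U):=P_\fk[C,UAU^\dagger].
\end{equation}
The gradient flow of $f$ on $\bK$ from \cite{SGDH} and its discretisation with
constant step size $\alpha$ are
\begin{align}
\dot U&=\Omega(U)\,U,\label{flow}\\
U_{t+1}&=e^{\alpha\Omega(U_t)}\,U_t.\label{iter}
\end{align}

\begin{definition}
A \emph{trap} is a local maximum that is not global. The group $\bK$ is
\emph{trap-free} if $f$ has no trap for any $x,y$.
\end{definition}

\subsection*{Settings of Interest}

Global phases do not affect $f$, so only the group $\bG:=U(1)\bK$ matters. We
call $\bK$ \emph{multiplicity free} if no irreducible $\bG$-module occurs twice
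in the polynomials on $\C^N$. We write $Sp(n)\subset SU(2n)$ for the compact
symplectic group.

\begin{fact}[Kac \cite{Kac80}]
The group $\bK$ is multiplicity free if and only if its semisimple part is
conjugate, up to complex conjugation of factors, to a group in
Table~\ref{tab:kac}.
\end{fact}

\begin{table}[h]
\caption{\label{tab:kac}Irreducible Multiplicity-Free Spaces}
\begin{ruledtabular}
\begin{tabular}{cll}
type & groups & trap-free\\ \hline
1 & $SU(n)$, $Sp(n)$, $SO(n)$; $SU(n)$ on $S^2\C^n$ or $\Lambda^2\C^n$;
    $SU(m)\otimes SU(n)$; & yes \cite{BS58}\\
  & $G_2$ on $\C^7$; $Spin(7)$ on $\C^8$; $Spin(10)$ on $\C^{16}$;
    $E_6$ on $\C^{27}$ & \\
2 & $Spin(9)$ on $\C^{16}$; $SU(2)\otimes Sp(n)$, $n\geq2$ & yes \cite{GT03}\\
3 & $SU(3)\otimes Sp(n)$, $n\geq2$ & yes [here]\\
4 & $SU(m)\otimes Sp(2)$, $m\geq4$ & undecided\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{theorem}\label{thm:main}
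Let $\bK\subset U(N)$ be closed, connected and irreducible.
\begin{enumerate}
\item[(a)] If $\bK$ is trap-free, then it is multiplicity free.
\item[(b)] If $\bK$ is of type 1, 2 or 3, then it is trap-free.
\item[(c)] Let $0<\alpha<1$. If $\bK$ is trap-free, then for all $x,y$ both
(\ref{flow}) and (\ref{iter}) converge to a global maximiser of $f$ from
Haar-almost every initial value. If $\bK$ is not trap-free, there are a
non-empty open set of pairs $(x,y)$ and a non-empty open set of initial values
for which both converge to a value below $\max f$.
\end{enumerate}
Thus, for every $\bK$ not of type 4, global convergence for all pairs of states
is equivalent to $\bK$ being multiplicity free.
\end{theorem}

\section{Theory: Landscapes on Group Orbits}\label{sec:theory}

\subsection{Linear Functions on Orbits}

Let a compact connected Lie group $\bG$ with Lie algebra $\fg$ act orthogonally
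on a Euclidean space $V$ with scalar product $(\cdot,\cdot)$. For $a,c\in V$
consider
\begin{equation}
h(g):=(c,ga),\qquad g\in\bG,
\end{equation}
which we also regard as a function on the orbit $\bG a$. Write
$\nu_a:=(\fg a)^\perp$ for the normal space at $a$. The identity is a critical
point if and only if $c\in\nu_a$. In that case the Hessian is $-Q_c$, with the
symmetric form
\begin{equation}\label{Q}
Q_c(\zeta,\zeta'):=(\zeta c,\zeta'a),\qquad Q_c(\zeta):=Q_c(\zeta,\zeta),
\qquad\zeta,\zeta'\in\fg.
\end{equation}
A critical point is of \emph{second order} if its Hessian is negative
semidefinite. A \emph{well} of a function $h$ is an open set $O$ with
\begin{equation}
\max_{\partial O}h<\max_{\overline O}h<\max h.
\end{equation}
Every well contains a trap, and it remains a well under uniformly small
perturbations of $h$.

\begin{lemma}\label{lem:T}
The following conditions are equivalent.
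\begin{enumerate}
\item[(a)] For all $a,c$, every second-order critical point of $h$ is a global
maximum.
\item[(b)] For all $a,c$, the function $h$ has no trap.
\item[(c)] For a dense set of pairs $(a,c)$, the function $h$ has no well.
\item[(d)] Every orbit has the two-piece property, i.e.\ it meets each closed
half-space in a connected or empty set.
\end{enumerate}
\end{lemma}

\pf The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear. For the
other two, note that $(p,q)=|a|^2-\frac12|q-p|^2$ for $p,q\in\bG a$.

(c)$\Rightarrow$(d). Suppose that $\{h\geq t\}\subset\bG a$ is disconnected,
and let $p$ be a global maximiser. There is an open set $O\subset\bG a$ that
meets $\{h\geq t\}$, with $p\notin\overline O$ and $h<t$ on $\partial O$.
Replace $c$ by $c+\epsilon p$ with small $\epsilon>0$. Then $p$ is the only
global maximiser, so the preimage of $O$ in $\bG$ is a well. It is a well for
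all nearby pairs too, which contradicts (c).

(d)$\Rightarrow$(a). Let $p\in\bG a$ be of second order for $c$. For every
$\epsilon>0$ it is a non-degenerate local maximum of $(c+\epsilon p,\cdot)$ on
the orbit. It is thus an isolated point of its superlevel set, which by (d)
equals $\{p\}$. Hence $p$ is a global maximum for $c+\epsilon p$. Now let
$\epsilon\to0$. \epf

We say that $V$ has \emph{property} (T) if these conditions hold. By (d), the
property depends on the orbits only.

\begin{lemma}\label{lem:phase}
Let $\bG=U(1)\bK$ act on $V=\C^N$ with $(c,a)=\Re c^\dagger a$. If (T) holds,
then every second-order critical point of $f$ with $f>0$ is a global maximum,
and $\bK$ is trap-free. If (T) fails, then $f$ has a well for some $x,y$.
\end{lemma}

\pf Take $c=x$ and $a=y$. Then $h(e^{\ri\vartheta}U)\leq\sqrt{f(U)}$, with
equality for a suitable phase. A second-order critical point of $f$ with $f>0$
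therefore gives one of $h$ with value $\sqrt f$, and the first claim follows.
By irreducibility the analytic function $f$ does not vanish identically, so it
is positive at each local maximum. This gives the second claim.

If (T) fails, take a trap $p\in\bG a$ and replace $c$ by $c+\epsilon p$. For
small $\epsilon>0$ the point $p$ is then a non-degenerate trap on the orbit.
Restricting to the circle $U(1)p$ shows $c^\dagger p>0$. Any point of the orbit
near this circle can be multiplied by a phase so that it is near $p$ and has
positive product with $c$. Hence $|c^\dagger q|<|c^\dagger p|$ for all
$q\in\bG a$ near, but not on, the circle. A small $U(1)$-invariant
neighbourhood of the circle gives a well of $f$ for $x=c/|c|$, $y=a/|a|$. \epf

In particular, $\bK$ is trap-free if and only if (T) holds. The next lemma is
the counterpart, for wells, of the fact that slice representations inherit
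tautness \cite{GT03}.

\begin{lemma}\label{lem:slice}
Let $v\in V$ have stabiliser $\bG_v$, and let $a',c'\in\nu_v$. If
$\psi(s):=(c',sa')$ has a well $O$ on $\bG_v$, then (T) fails for $V$.
\end{lemma}

\pf Take $a=v+\epsilon a'$ and $c=v+\epsilon c'$. A neighbourhood of $\bG_v$ is
parametrised by $e^\xi s$ with $s\in\bG_v$, $\xi\perp\fg_v$ and
$|\xi|\leq\rho$. Since $c'$ and $sa'$ lie in $\nu_v$, there are no terms of
order $\epsilon|\xi|$, and
\begin{equation*}
h(e^\xi s)=b_\epsilon+\epsilon^2\psi(s)-\tfrac12|\xi v|^2
+O\big(|\xi|^3+\epsilon|\xi|^2+\epsilon^2|\xi|\big)
\end{equation*}
with a constant $b_\epsilon$. For small $\rho$ and $\epsilon$ this gives
$h(e^\xi s)\leq b_\epsilon+\epsilon^2\psi(s)-\eta|\xi|^2+O(\epsilon^4)$ with
some $\eta>0$, while $h(s)=b_\epsilon+\epsilon^2\psi(s)$. Hence
$\{e^\xi s\mid|\xi|<\rho,\ s\in O\}$ is a well of $h$ once $\epsilon$ is small
enough. \epf

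\subsection{Convergence of the Flow and of the Iteration}

This step combines two standard tools: {\L}ojasiewicz's inequality
\cite{Loj84}, used for iterations as in \cite{AMA05}, and the following result.

\begin{fact}[Lee et al.\ \cite{Lee19}]\label{fact:lee}
Let $\Phi$ be a $C^1$ self-map of a manifold whose differential is invertible
everywhere. Consider the fixed points at which the differential has an
eigenvalue of modulus greater than one. The initial values whose iterates
converge to such a point form a null set.
\end{fact}

\noindent{\bf Proof of Theorem \ref{thm:main}(c).}\hspace{.5em}
Taking the commutator with an orthogonal projector does not increase the
Hilbert--Schmidt norm. Hence the derivative
$\Omega'\xi=P_\fk[C,[\xi,UAU^\dagger]]$ of $\Omega$ in the direction $\xi U$
satisfies $\|\Omega'\xi\|\leq\|\xi\|$. It follows that
\begin{equation}\label{ascent}
f\big(e^{s\Omega(U)}U\big)\geq f(U)+s\big(1-\tfrac s2\big)\|\Omega(U)\|^2,
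\qquad s\geq0.
\end{equation}

The flow converges to a single critical point by {\L}ojasiewicz's theorem
\cite{Loj84,SGDH}. For the iteration let $\Delta_t:=\lim_s f(U_s)-f(U_t)$. If
some $\Delta_t$ vanishes, the iteration is stationary from then on. Otherwise,
by analyticity and compactness, $\Delta_t^\theta\leq b\|\Omega(U_t)\|$ for
large $t$ with constants $0<\theta<1$ and $b>0$. Concavity and (\ref{ascent})
give
\begin{equation*}
\Delta_t^{1-\theta}-\Delta_{t+1}^{1-\theta}
\geq(1-\theta)\Delta_t^{-\theta}(\Delta_t-\Delta_{t+1})
\geq\frac{(1-\theta)\alpha}{2b}\,\|\Omega(U_t)\|.
\end{equation*}
So the step lengths are summable, and $U_t$ converges to a critical point.

In the right trivialisation, the map (\ref{iter}) has the differential
\begin{equation*}
\xi\mapsto\Ad_{e^{\alpha\Omega}}\xi
+\alpha\int_0^1\Ad_{e^{s\alpha\Omega}}(\Omega'\xi)\,ds.
\end{equation*}
This is an isometry plus a map of norm at most $\alpha<1$, so it is invertible.
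At a critical point it equals $1+\alpha\Hess f$. The time-one map of
(\ref{flow}) is a diffeomorphism with differential $e^{\Hess f}$ at such a
point. By Fact~\ref{fact:lee}, the limit is in both cases of second order for
almost every initial value. Moreover, $\{f=0\}$ is a null set and $f$ never
decreases. If $\bK$ is trap-free, Lemma~\ref{lem:phase} shows that the limit is
a global maximiser.

If $\bK$ is not trap-free, Lemma~\ref{lem:phase} gives a well $O$, which
persists for nearby $x,y$. Start in $O$ at a value above $\max_{\partial O}f$.
The flow cannot cross $\partial O$. By (\ref{ascent}), neither can the geodesic
segments that join successive iterates. \epf

\subsection{Groups with Traps}

The first obstruction is Kuiper's observation on second osculating spaces
\cite{Kui70}, which is also the starting point of \cite{GT03}. Let $\lambda$ be
the highest weight of $\C^N$ for the semisimple part of $\bK$, and let
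$-\lambda^*$ be the lowest weight.

\begin{lemma}\label{lem:kuiper}
If $\bK$ is trap-free, then $\lambda+\lambda^*$ is a sum of at most two
positive roots.
\end{lemma}

\pf Let $v$ be a highest weight vector of unit length, and let $W$ be the
complex span of all $v$, $\xi v$, $\xi\eta v$ with $\xi,\eta\in\fg$. Suppose
that $w\neq0$ is orthogonal to $W$, and take $a=v$, $c=v+tw$. Then the identity
is a second-order critical point of $h$ with value $1$ for every $t$. By
irreducibility $w^\dagger gv$ does not vanish identically, so $\max h>1$ for
large $t$. This contradicts (T), hence $W=\C^N$. By the
Poincar\'e--Birkhoff--Witt theorem, $W$ is spanned by vectors obtained from $v$
by at most two negative root operators. \epf

\begin{lemma}\label{lem:list}
If $\lambda+\lambda^*$ is a sum of at most two positive roots and $\bK$ is not
multiplicity free, then its semisimple part is one of the following:
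\begin{enumerate}
\item[(i)] a simple group of rank at least two in its adjoint representation,
$Sp(n)$ on $\Lambda^2_0\C^{2n}$ with $n\geq3$, $F_4$ on $\C^{26}$, or
$Sp(m)\otimes Sp(n)$ with $m,n\geq2$;
\item[(ii)] $SU(m)\otimes Sp(n)$ with $m\geq4$ and $n\geq3$.
\end{enumerate}
\end{lemma}

\pf See the Appendix. \epf

\noindent{\bf Proof of Theorem \ref{thm:main}(a).}\hspace{.5em}
It remains to find traps for the groups in Lemma~\ref{lem:list}.

(i) These are complexified isotropy representations of symmetric spaces of rank
at least two, namely of the group manifolds, $SU(2n)/Sp(n)$, $E_6/F_4$ and the
quaternionic Grassmannians. So we may take $\bK\subset SO(N)$, not transitive
on the sphere of $\R^N$. Choose unit vectors $y,b\in\R^N$ with $b$ orthogonal
to $y$ and to $\fk y$, and let $x=\epsilon y+\ri b$, omitting the
normalisation. With $q=Uy$ we have
\begin{equation*}
f=\epsilon^2(y,q)^2+(b,q)^2=\epsilon^2-\epsilon^2|q-y|^2+O(|q-y|^4),
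\end{equation*}
because $(b,q)=O(|q-y|^2)$ on the orbit. Thus $q=y$ is a local maximum with
value $\epsilon^2$. On the other hand $\max f\geq\max_q(b,q)^2$, which is
positive and independent of $\epsilon$. For small $\epsilon$ we have a trap.

(ii) Let $Sp(n)\times U(m)$ act on $\C^{2n}\otimes\C^m$. Denote by
$e_{\pm1},\dots,e_{\pm n}$ a weight basis of $\C^{2n}$ and by
$\varepsilon_1,\dots,\varepsilon_m$ the standard basis of $\C^m$. Put
\begin{equation*}
v:=s_1\,e_1\otimes\varepsilon_1+s_2\,e_{-1}\otimes\varepsilon_2
+s_3\,e_2\otimes\varepsilon_3+s_4\,e_3\otimes\varepsilon_4
\end{equation*}
with distinct $s_j>0$. By uniqueness of the Schmidt decomposition, the
stabiliser is $T^3\times Sp(n-3)\times U(m-4)$. Its last two factors act
trivially on $V_0:=\C^6\otimes\C^4$. The torus acts on
$e_{\pm k}\otimes\varepsilon_j\in V_0$ with weight $\pm t_k-\tau_j$, where
$\tau=(t_1,-t_1,t_2,t_3)$. We count the real two-planes on which it acts with
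the following weights, up to sign:
\begin{center}
\begin{tabular}{l|ccc}
 & $\ \chi_1=t_1-t_3\ $ & $\ \chi_2=t_2+t_3\ $ & $\ \chi_1+\chi_2=t_1+t_2\ $\\
\hline
$V_0$ & 3 & 2 & 3\\
$\mathfrak{sp}(3)\oplus\mathfrak u(4)\ $ & 2 & 1 & 2
\end{tabular}
\end{center}
The orthogonal complement of $\mathfrak{sp}(3)\oplus\mathfrak u(4)$ in the Lie
algebra maps $v$ into $V_0^\perp$. So $\nu_v\cap V_0$ contains a plane for each
of the three weights. For any $\eta$ we can choose $a',c'$ in the sum of these
planes such that
\begin{equation*}
\psi=-\cos\chi_1-\cos\chi_2-\cos(\chi_1+\chi_2+\eta).
\end{equation*}
For $\eta=0$ this function has non-degenerate maxima at
$\chi_1=\chi_2=\pm2\pi/3$. For small $\eta$ they persist, with values
$\frac32\mp\frac{\sqrt3}2\eta+O(\eta^2)$. So $\psi$ has a well for small
$\eta\neq0$, and Lemmas \ref{lem:slice} and \ref{lem:phase} apply. \epf

\subsection{Groups without Traps}

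Types 1 and 2 are settled by the following known result.

\begin{fact}[Bott and Samelson \cite{BS58}; Gorodski and Thorbergsson
\cite{GT03}]\label{fact:taut}
All orbits of the isotropy representation of a symmetric space are taut. The
same holds for $SO(2)\times Spin(9)$ on $\R^2\otimes\R^{16}$ and for
$U(2)\times Sp(n)$ on $\C^2\otimes\C^{2n}$. Taut orbits have the two-piece
property.
\end{fact}

For type 1, the group $\bG$ has the same orbits as the isotropy representation
of a Hermitian symmetric space. Here $Sp(n)$, $G_2$ and $Spin(7)$ may be
replaced by $SU(2n)$, $SO(7)$ and $SO(8)$, respectively. Type 2 consists of the
other two cases of Fact~\ref{fact:taut}. Type 3 does not occur in the
classification of taut representations \cite{GT03} and needs a different
argument.

\subsubsection*{A Quaternionic Model}

Write the quaternions as $\Hq=\C\oplus\rj\C$ with $\C=\R+\ri\R$, and let
$\dagger$ denote the conjugate transpose. Let $\bU\cong U(3)$ be the group of
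unitary $3\times3$ matrices over the subfield $\R+\rj\R$. Its Lie algebra is
$\mathfrak{so}(3)\oplus\rj\Sym_3(\R)$. Type 3 with phases included is the
action of $\bG=Sp(n)\times\bU$ on $V=\Hq^{n\times3}$ by $a\mapsto gau$, so that
\begin{equation}
h(g,u)=\Re\tr(c^\dagger gau),\qquad
\zeta a=\xi a+a\Xi\quad\text{for }\zeta=(\xi,\Xi)\in\fg.
\end{equation}

We use two standard facts on quaternionic matrices. First,
$\max_{g\in Sp(n)}\Re\tr(gM)$ is the sum $\|M\|_1$ of the singular values of
$M$. Second, a Hermitian $3\times3$ matrix $Z$ has the Moore determinant
\cite{Asl96}
\begin{equation}\label{moore}
\det Z=Z_{11}Z_{22}Z_{33}-Z_{11}|Z_{23}|^2-Z_{22}|Z_{31}|^2-Z_{33}|Z_{12}|^2
+2\Re(Z_{12}Z_{23}Z_{31}).
\end{equation}
It is the product of the eigenvalues of $Z$ and satisfies
$\det(cZc^\dagger)=\det(c^\dagger c)\det Z$.

\subsubsection*{A Determinant Identity for the Hessian}

The following lemma is the core of the argument. It says that concavity in six
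directions forces concavity in the remaining three.

\begin{lemma}\label{lem:key}
Let $X,Y$ be complex Hermitian $3\times3$ matrices such that $Z:=X+Y$ is
positive definite. Suppose that $\Psi(u):=\det(X+u^\dagger Yu)$, $u\in\bU$, is
critical at the identity. If its Hessian is negative definite on
$\rj\Sym_3(\R)$, then it is negative semidefinite on $\mathfrak{so}(3)$.
\end{lemma}

\pf Let $0\neq\Xi\in\mathfrak{so}(3)$. After a real orthogonal change of basis
and a rescaling, $\Xi=e_1e_2^\top-e_2e_1^\top$. Let $w$ be the complex unitary
matrix with columns $(e_1\pm\ri e_2)/\sqrt2$ and $e_3$. Then
\begin{equation*}
w^\dagger\Xi w=\ri\diag(1,-1,0),\qquad
w^\dagger\,\rj\begin{pmatrix}b_1&b_2&0\\b_2&-b_1&0\\0&0&s\end{pmatrix}w
=\rj\diag(b,\bar b,s),\quad b=b_1+\ri b_2.
\end{equation*}
Replace $X,Y$ by $w^\dagger Xw$, $w^\dagger Yw$. It then suffices to study
$\Psi(q)=\det(X+q^\dagger Yq)$ for diagonal $q$ whose entries $q_1,q_2,q_3$ are
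unit quaternions.

\emph{Step 1: derivatives.} Let $(k,l,m)$ run through the cyclic permutations
of $(1,2,3)$, and put $x_m:=X_{kl}$, $y_m:=Y_{kl}$. Expanding (\ref{moore})
gives
\begin{equation*}
\Psi(q)=\text{const}+2\sum_m\Re\Big[(x_kx_l-Z_{mm}\bar x_m)\,\bar q_k\,y_m\,q_l
+\bar x_m\,\bar q_k\,\bar y_k\bar y_l\,q_l\Big].
\end{equation*}
Define
\begin{align*}
\rho_m&:=(x_kx_l-Z_{mm}\bar x_m)\,y_m+\bar x_m\bar y_k\bar y_l,&
r_m&:=\Re\rho_m,\\
\gamma_m&:=(x_kx_l-Z_{mm}\bar x_m)\,\bar y_m+\bar x_my_ky_l,&
\kappa_k&:=\Im(\rho_m-\rho_l).
\end{align*}
For $q_k=e^{\ri\theta_k}$ we get
$\Psi=\text{const}+2\sum_m\Re\rho_me^{\ri(\theta_l-\theta_k)}$, whose gradient
at $\theta=0$ is $2(\kappa_1,\kappa_2,\kappa_3)$. Criticality along $\Xi$
therefore means
\begin{equation}\label{kappa}
(\kappa_1,\kappa_2,\kappa_3)=(\kappa,\kappa,-2\kappa),\qquad\kappa\in\R.
\end{equation}
The second derivative along $\Xi$ is $-2R$, where
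\begin{equation*}
R:=r_1+r_2+4r_3.
\end{equation*}
For $q_k=e^{t\rj\beta_k}$ with $\beta\in\C^3$, use $\rj z\rj=-\bar z$ for
$z\in\C$. The second derivative at $t=0$ is $-2\beta^\dagger\cA\beta$, where
$\cA$ is the Hermitian matrix with
\begin{equation*}
\cA_{kk}=r_l+r_m,\qquad\cA_{kl}=-\gamma_m.
\end{equation*}
By hypothesis, $\cA$ is positive definite on the real three-dimensional space
$\cW:=\{(b,\bar b,s)\mid b\in\C,\ s\in\R\}$. We have to show $R\geq0$.

\emph{Step 2: two identities.} Put
$\delta:=-4\Im(x_1x_2x_3)\Im(y_1y_2y_3)$. The two summands of $\gamma_m$ have
the same moduli as those of $\rho_m$. Comparing the cross terms gives
\begin{equation}\label{id1}
|\gamma_m|^2=|\rho_m|^2-\delta.
\end{equation}
Next, define the matrix $L_X$ by $L_Xe_k:=\bar x_le_l-x_me_m$, and $L_Y$ in the
same way. Then
\begin{align*}
(L_X^\dagger ZL_Y)_{kk}&=Z_{ll}x_l\bar y_l+Z_{mm}\bar x_my_m
-x_ly_m(x_k+y_k)-\bar x_m\bar y_l(\bar x_k+\bar y_k)=-(\rho_m+\bar\rho_l),\\
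(L_X^\dagger ZL_Y)_{kl}&=x_l(x_k+y_k)\bar y_m-x_l(\bar x_m+\bar y_m)y_k
-Z_{mm}\bar x_m\bar y_m+\bar x_m(x_l+y_l)y_k=\gamma_m.
\end{align*}
Since $\gamma_m$ is symmetric in $X$ and $Y$, the $(l,k)$ entry is
$\bar\gamma_m$. With $D:=\diag(\kappa_1,\kappa_2,\kappa_3)$ this reads
$\cA+\ri D=-L_X^\dagger ZL_Y$. As $\det L_X=-2\ri\Im(x_1x_2x_3)$, we obtain
\begin{equation}\label{id2}
\det(\cA+\ri D)=\delta\det Z.
\end{equation}
Under (\ref{kappa}), the real part of the left-hand side is
$\det\cA+\kappa^2(2\cA_{11}+2\cA_{22}-\cA_{33})$, and the bracket equals $R$.
Therefore
\begin{equation}\label{id3}
\det\cA+\kappa^2R=\delta\det Z.
\end{equation}

\emph{Step 3: conclusion.} Suppose $R<0$. We may assume $\kappa\neq0$. Indeed,
the Hessian in $\theta\in\R^3/\R(1,1,1)$ is positive on $(1,-1,0)$. It is
negative on $(0,0,1)$, because $r_1+r_2=\cA_{33}>0$. So it is non-degenerate.
By the inverse function theorem, conjugating $Y$ with a complex diagonal
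unitary near the identity achieves (\ref{kappa}) with $\kappa\neq0$. The
conditions $Z>0$, $R<0$ and $\cA|_\cW>0$ are open and survive this change.

If $\delta\leq0$, then $|\gamma_3|\geq|r_3|$ by (\ref{id1}). The minimum of
$\beta^\dagger\cA\beta$ over $\beta=(b,\bar b,0)$ with $|b|=1$ is then
\begin{equation*}
r_1+r_2+2r_3-2|\gamma_3|\leq R<0,
\end{equation*}
which contradicts positivity on $\cW$.

If $\delta>0$, then (\ref{id3}) gives $\det\cA>\delta\det Z>0$. So $\cA$ has
either no or two negative eigenvalues. The second case is impossible, since a
complex two-plane in $\C^3$ meets $\cW$ non-trivially. Hence $\cA$ is positive
definite. Let $\mu_k\in\R$ be the eigenvalues of $\cA^{-1/2}D\cA^{-1/2}$. Then
by (\ref{id2})
\begin{equation*}
\delta\det Z=|\det(\cA+\ri D)|=\det\cA\,\prod_k\sqrt{1+\mu_k^2}\geq\det\cA,
\end{equation*}
again a contradiction. \epf

\subsubsection*{Regular Orbits for $n=3$}

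Let $n=3$, so that $\dim V=36$ and $\dim\bG=30$. Call $a\in V$ \emph{regular}
if its stabiliser is finite. The $Sp(3)$-orbit of $a$ is determined by
$a^\dagger a=H+\ri S$, where $H$ is Hermitian and $S$ is skew-symmetric, both
over $\R+\rj\R$. The group $\bU$ acts by $H\mapsto u^\dagger Hu$ and
$S\mapsto u^\top Su$. We can therefore arrange that $H$ is diagonal with
decreasing entries and that $S_{12},S_{23},S_{31}$ are real and non-negative.

If $a$ is singular or one of these entries of $S$ vanishes, the stabiliser
contains a circle. If two entries of $H$ coincide, one entry of $S$ can be
rotated to zero. In all other cases $a$ is regular and the normal form is
unique. So the regular points are open and dense, and their orbits are
parametrised by the open \emph{convex} set
\begin{equation*}
B:=\{H_{11}>H_{22}>H_{33},\ \ S_{12},S_{23},S_{31}>0,\ \ H+\ri S>0\}
\subset\R^6.
\end{equation*}
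The map $\pi$ that sends a regular point to its normal form is smooth and has
the smooth section $(H+\ri S)^{1/2}$. It is thus a submersion whose fibres are
the orbits. The section shows that each regular orbit contains a matrix with
entries in $\C$. (Real structures of this kind exist on every multiplicity-free
space \cite{AP06}.)

Fix a regular $a\in\C^{3\times3}$. The entrywise involution
$\sigma(z)=\ri z\ri^{-1}$ splits $V$ and $\fg$ into eigenspaces
\begin{align*}
V^+&=\C^{3\times3},&\fg^+&=\mathfrak u(3)\oplus\mathfrak{so}(3),\\
V^-&=\rj\C^{3\times3},&\fg^-&=\rj\Sym_3(\C)\oplus\rj\Sym_3(\R).
\end{align*}
Both $V^-$ and $\fg^-$ have dimension $18$, so regularity gives $\fg^-a=V^-$.
Hence $\nu_a\subset V^+$, and for $c\in\nu_a$ the spaces $\fg^+$ and $\fg^-$
are $Q_c$-orthogonal. If $c\in\nu_a$ is regular, then also $\fg^-c=V^-$.
By (\ref{Q}) we conclude:
\begin{equation}\label{nondeg}
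Q_c\text{ is non-degenerate on }\fg^-\text{ for every regular }c\in\nu_a.
\end{equation}
Now define
\begin{equation*}
\cN:=\{c\in\nu_a\mid Q_c\text{ is positive definite on }\fg^-\}.
\end{equation*}
This is an open convex subset of the six-dimensional space $\nu_a$, and it
contains $a$.

\begin{proposition}\label{prop:pos}
For $c\in\cN$, the form $Q_c$ is positive definite on all of $\fg$.
\end{proposition}

\pf Criticality along $\mathfrak{sp}(3)$ says that $M:=ac^\dagger$ is
Hermitian. For a unit vector $v\in\C^3$, the element $\xi=v\rj v^\dagger$ lies
in $\fg^-$ and has $Q_c(\xi)=v^\dagger Mv$. Hence $M>0$, and $Q_c$ is positive
definite on $\mathfrak{sp}(3)$. Consider
\begin{equation*}
\phi(u):=\max_gh(g,u)=\|auc^\dagger\|_1=s_1+s_2+s_3,
\end{equation*}
where the $s_k(u)$ are the singular values of $auc^\dagger$. The function
$\phi$ is smooth and is critical at the identity. Its Hessian there is
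$-\widehat Q$, where $\widehat Q(\Xi):=\min_\xi Q_c((\xi,\Xi))$. By hypothesis
$\widehat Q$ is positive definite on $\rj\Sym_3(\R)$.

The product $d:=s_1s_2s_3$ does not depend on $u$. Put
$p(u):=s_1s_2+s_2s_3+s_3s_1$ and $p_0:=p(1)$. Let
$X:=p_0(c^\dagger c)^{-1}$ and $Y:=a^\dagger a$, which are complex and positive
definite. For $\Psi$ as in Lemma~\ref{lem:key} we find
\begin{equation*}
\det(c^\dagger c)\,\Psi(u)=\prod_k(p_0+s_k^2)
=p_0\big[(p-p_0)^2+p_0\phi^2-2d\phi\big]+d^2.
\end{equation*}
So $\Psi$ is critical at the identity, and $-\Hess\Psi$ is a positive multiple
of
\begin{equation*}
\big(p_0\phi(1)-d\big)\,\widehat Q-(\mathrm Dp)^2.
\end{equation*}
Here $p_0\phi(1)-d=(s_1+s_2)(s_2+s_3)(s_3+s_1)>0$. Since $p$ is
$\sigma$-invariant, $\mathrm Dp$ vanishes on $\rj\Sym_3(\R)$. Thus
Lemma~\ref{lem:key} applies and shows $\widehat Q\geq0$ on $\mathfrak{so}(3)$.
Consequently $Q_c\geq0$ on $\fg^+$, and hence on $\fg$.

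Finally, fix $\zeta\neq0$. The linear function $c\mapsto Q_c(\zeta)$ is
non-negative on the open set $\cN$ and positive at $c=a$. It is therefore
positive on all of $\cN$. \epf

\begin{proposition}\label{prop:cover}
The set $\cN$ meets every regular orbit in exactly one point.
\end{proposition}

\pf Let $c\in\cN$. If $\zeta c\in\nu_a$, then $Q_c(\zeta)=0$, so $\zeta=0$ by
Proposition~\ref{prop:pos}. Hence $c$ is regular and $\nu_a$ is transversal to
its orbit. This means that $\pi:\cN\to B$ is a local diffeomorphism.

It is also proper. Let $c_i\in\cN$ with $\pi(c_i)\to b\in B$. By compactness of
$\bG$, a subsequence converges to a point $c\in\nu_a$ on the regular orbit $b$.
The form $Q_c$ is positive semidefinite on $\fg^-$, so $c\in\cN$ by
(\ref{nondeg}).

Thus $\pi:\cN\to B$ is a covering. Since $\cN$ is connected and $B$ is simply
connected, it is a bijection. \epf

\noindent{\bf Proof of Theorem \ref{thm:main}(b).}\hspace{.5em}
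Only type 3 remains. By Lemma~\ref{lem:phase} it suffices to prove (T).

Let $n=3$ and let $a,c$ be regular, with $a$ complex without loss of
generality. Let $k\in\bG$ be a local maximum of $h$, and put $c':=k^{-1}c$.
Then $c'\in\nu_a$ is regular and $Q_{c'}\geq0$, so $c'\in\cN$ by
(\ref{nondeg}). By Proposition~\ref{prop:cover}, the point $c'$ does not depend
on $k$. Hence all local maxima have the same value $(c',a)$. Regular pairs are
dense, so (T) holds by Lemma~\ref{lem:T}(c).

For other $n$, take a second-order critical point and move it to the identity.
Then $M=ac^\dagger$ is Hermitian, and testing with $\xi=v\rj v^\dagger$,
$v\in\Hq^n$, shows $M\geq0$.

If $n=2$, append a zero row to $a$ and $c$. The identity remains critical. The
new directions in $\mathfrak{sp}(3)$ add a term $bMb^\dagger\geq0$ to $Q_c$,
where $b\in\Hq^{1\times2}$ is the new off-diagonal block. So the identity is of
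second order for $n=3$, and hence a global maximum.

If $n>3$, it suffices to treat the dense set of pairs of rank three. Then $M$
has rank three. As $M$ is Hermitian, $a$ and $c$ have the same column space,
which we identify with $\Hq^3$. The case $n=3$ shows that the value at the
identity is $\max_u\|auc^\dagger\|_1$. This is also the maximum over
$Sp(n)\times\bU$. \epf

\section{Applications to Quantum Control and Quantum Information}
\label{sec:appl}

\subsection{Local Unitary Operations}

Let $\bK=SU(N_1)\otimes\dots\otimes SU(N_r)$ with all $N_k\geq2$. By
Theorem~\ref{thm:main}, the flow converges globally for all pairs of states if
and only if $r\leq2$. For $r\geq3$, the proof of Lemma~\ref{lem:kuiper} gives a
trap in which $y$ is a product state. So the geometric measure of entanglement
is missed on an open set of states $x$ and initial values. This agrees with the
familiar occurrence of local optima in best rank-1 approximation \cite{LMV00}.
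It also shows that the expectation in \cite{SGDH} that the flow generically
solves this problem needs to be qualified.

\subsection{Indistinguishable Particles and Spins}

Table~\ref{tab:kac} gives sharp thresholds for other common dynamic groups.
Pure-state transfer is trap-free
\begin{enumerate}
\item[(i)] for $k$ bosons in $n\geq2$ modes under $U(n)$ if and only if
$k\leq2$, and in particular for rotations of a spin $j$ if and only if
$j\leq1$;
\item[(ii)] for $k$ fermions in $n$ modes under $U(n)$ if and only if
$\min(k,n-k)\leq2$;
\item[(iii)] for $n$ fermionic modes of fixed parity under Gaussian unitaries
if and only if $n\leq5$.
\end{enumerate}

\subsection{A Qutrit Paired with a Symplectic System}

Control Hamiltonians that are odd under a time reversal with square $-1$
generate a subgroup of $Sp(n)$, and symplectic dynamic groups arise in spin
systems \cite{ZS11}. Consider a system with dynamic group $Sp(n)$ together with
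a fully controllable qutrit, under local operations. Write the two states as
$a,c\in\Hq^{n\times3}$. The optimal transfer is
\begin{equation}
\max f=\max_{u\in\bU}\|auc^\dagger\|_1^2.
\end{equation}
By Theorem~\ref{thm:main}, the iteration (\ref{iter}) converges to this value
from almost every initial point. By Lemma~\ref{lem:phase}, global optimality
can be checked locally: it suffices that $f>0$, the gradient vanishes and the
Hessian is negative semidefinite. For $n\geq3$ the qutrit is the largest
partner for which this holds, since a four-level partner already produces
traps.

\begin{remark}
Luan and Tam \cite{LT26} proved the following for irreducible orthogonal
representations of compact connected groups in dimension greater than two: if
an orbit has the two-piece property, all its linear images in $\R^2$ are
convex. By Lemma~\ref{lem:T}(d), their theorem now applies to every orbit of
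$U(3)\times Sp(n)$.
\end{remark}

\section{Conclusions}

For pure-state transfer under an irreducible group, convergence to a critical
point can be replaced by a criterion for convergence to the optimum. Groups
that are not multiplicity free have traps, and these capture open sets of
initial values. The multiplicity-free groups of types 1 to 3 have none, and
both the flow and a constant-step iteration then find the global maximum almost
surely. The groups $SU(3)\otimes Sp(n)$ show that this class is strictly larger
than the class of taut representations.

The classification is incomplete in one place. Our Hessian argument uses that
every non-zero element of $\mathfrak{so}(3)$ rotates a single plane, and it
does not extend to $SU(m)\otimes Sp(2)$ with $m\geq4$. We expect these groups
to be trap-free, but we have no proof. Reducible groups and mixed states are
not treated here.

\section*{Appendix: Proof of Lemma \ref{lem:list}}

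A more general classification of representations spanned by second osculating
spaces is carried out in \cite{GT03}. The case needed here has a short direct
proof.

Each simple factor of $\bK$ contributes a non-zero part to
$\lambda+\lambda^*$. So there is either one factor, or there are two factors
that account for one root each. Consider one factor, and suppose that its part
of $\lambda+\lambda^*$ is a sum of $r\in\{1,2\}$ positive roots. Let $\theta$
be the highest root, normalised by $(\theta,\theta)=2$. Then
$\ell:=(\lambda,\theta)=(\lambda^*,\theta)$ is a positive integer. Every
positive root $\beta$ satisfies $(\lambda,\beta)\leq\ell$ and
$(\beta,\theta)\leq2$, and the latter is an equality only for $\beta=\theta$.
Pairing $\lambda+\lambda^*$ with $\theta$ gives $\ell\leq r$.

If $\ell=2$, then $r=2$ and $\lambda+\lambda^*=2\theta$. Except for $SU(n)$
with $n\geq3$, the root $\theta$ is a multiple of one fundamental weight, which
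forces $\lambda=\theta$. For $SU(n)$ we have $\theta=\omega_1+\omega_{n-1}$,
which also allows $S^2\C^n$ and its dual.

If $\ell=1$, then $\lambda$ is a fundamental weight of level one, and
$e:=(\lambda,\lambda+\lambda^*)\leq r$. The level-one weights and their values
of $e$ are as follows.
\begin{center}
\begin{tabular}{ll|ll}
module & $e$ & \ module & $e$\\ \hline
$SU(n)$ on $\Lambda^k\C^n$ & $\min(k,n-k)\ $ & \ $G_2$ on $\C^7$ & $4/3$\\
$Sp(n)$ on $\Lambda^k_0\C^{2n}$ & $k$ & \ $F_4$ on $\C^{26}$ & $2$\\
$SO(n)$ on $\C^n$, $n\geq7$ & $2$ & \ $E_6$ on $\C^{27}$ or its dual\ \ & $2$\\
$Spin(2n+1)$, spin, $n\geq3$ & $n/2$ & \ $E_7$ on $\C^{56}$ & $3$\\
$Spin(2n)$, half-spin, $n\geq4$\ \ & $\lfloor n/2\rfloor$ & &
\end{tabular}
\end{center}
For $r=1$ only the defining modules of $SU(n)$ and $Sp(n)$ and their duals
remain. Thus a group with two factors is a tensor product of two of these. For
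a single factor we keep the entries with $e\leq2$ and the cases with $\ell=2$.
The adjoint group of $SU(2)$ is $SO(3)$, the group $Sp(2)$ acts on
$\Lambda^2_0\C^4$ as $SO(5)$, and the half-spin images of $Spin(8)$ are
$SO(8)$. Removing the groups of Table~\ref{tab:kac} leaves exactly those in (i)
and (ii). \epf

\end{document}
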